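# A short proof of attainment for the critical GJMS quotient on $\mathbb H^n\times\mathbb S^m$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hua, Li and Tao proved that the critical Sobolev quotient of $P_k-\lambda$ on $\mathbb H^n\times\mathbb S^m$ is attained when its infimum is below the Euclidean constant. For $n+m\ge 2k+2$, this includes the case where $\lambda$ is the bottom of the spectrum. We give a short proof based on a single spectral cutoff. It treats all $\lambda$ at once and proves the underlying Hardy–Sobolev–Maz'ya inequality along the way. We also give a short proof of their criteria for the strict inequality, and add one case.

## 1. Results and earlier work

Let $M=\mathbb H^n\times\mathbb S^m$, where $n\ge2$, $m\ge1$, and the factors have curvatures $-1$ and $+1$. Put $N=n+m$. Let $P$ be the GJMS operator of order $2k$ on $M$, with $1\le k<N/2$, and set
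$$q=\frac{2N}{N-2k},\qquad \gamma=\frac{N-2k}{2},\qquad \Lambda_0=\inf\sigma_{L^2(M)}(P).$$
Throughout, $0<\lambda\le\Lambda_0$, and functions on $M$ are real-valued. Define
$$Q(u)=\langle Pu,u\rangle-\lambda\|u\|_2^2,\qquad S=\inf_{0\ne u\in C_c^\infty(M)}\frac{Q(u)}{\|u\|_q^2}.$$
Let $\mathcal H$ be the completion of $C_c^\infty(M)$ under $Q^{1/2}$. Let $S_*$ be the best constant in the Euclidean inequality
$$S_*\|w\|_q^2\le D(w):=\|(-\Delta)^{k/2}w\|_2^2,\qquad w\in\dot H^k(\mathbb R^N).$$
We write $Q(\cdot,\cdot)$ and $D(\cdot,\cdot)$ for the associated bilinear forms.

**Theorem 1.** *We have $S>0$, and $\mathcal H$ embeds continuously in $L^q(M)$.*

*Suppose that $S<S_*$. Then every sequence $u_j\in\mathcal H$ with $\|u_j\|_q=1$ and $Q(u_j)\to S$ has a subsequence that converges in $\mathcal H$ after composition with isometries of $M$. In particular, $S$ is attained. A minimizer $u$ with $\|u\|_q=1$ satisfies*
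$$Q(u,\phi)=S\int_M|u|^{q-2}u\phi\,dV\qquad(\phi\in\mathcal H),$$
*and $v=S^{1/(q-2)}u$ is a nontrivial solution of $Pv-\lambda v=|v|^{q-2}v$ in $\mathcal H^*$.*

### Earlier work

The existence statement is the main theorem of Hua, Li and Tao [8]. It is their Theorem 1.4 (restated as Theorem 4.2) for $\lambda=\Lambda_0$ and $N\ge2k+2$, and their Theorem 1.1 for $\lambda<\Lambda_0$. To our knowledge, theirs is the only previous proof.

For $\lambda<\Lambda_0$ they use both of Lions' concentration–compactness lemmas. For $\lambda=\Lambda_0$ they take $S>0$ from Maz'ya [14] and Yang [16]. They then prove a cocompactness theorem using the Chen–Hassell spectral measure estimate and Littlewood–Paley theory, construct a profile decomposition, and exclude Euclidean profiles.

The threshold problem for $k=1$ goes back to Tertikas and Tintarev [15]. Lu and Tao [11] treat the higher-order threshold problem on $\mathbb H^n$ itself, by duality, rearrangement and concentration–compactness.

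### What is new

Our proof uses none of those tools. We split $u$ at one large spectral value $R$ of $P$.

- Above $R$, the term $\lambda\|u\|_2^2$ is negligible, so the Sobolev inequality holds with nearly the Euclidean constant. If $S<S_*$, a minimizing sequence must therefore keep some $L^q$ mass below $R$.
- The part below $R$ is bounded in $L^p$ for some $p<q$, so it is bounded away from zero at some point. Its value at a point is a continuous functional on $\mathcal H$. This gives a nonzero weak limit after recentering.

No concentration scale has to be identified. The argument is the same for $\lambda<\Lambda_0$ and $\lambda=\Lambda_0$. It does not need $N\ge2k+2$, or any knowledge of which spherical harmonics realize $\Lambda_0$.

Section 4, which is not needed for Theorem 1, reproves the criteria of [8] for $S<S_*$. It also shows that $S<S_*$ for every $\lambda\in(0,\Lambda_0]$ when $m\ge2k$. Thus all four statements under "Main results" in [8] are recovered. We do not reprove their auxiliary profile decomposition for general bounded sequences.

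Two general ideas are borrowed. Finding a weak limit through the supremum of a low-frequency part comes from the refined Sobolev inequality of Gérard, Meyer and Oru [6]; see Frank [5, Lecture 1]. The passage from a nonzero weak limit to a minimizer is due to Lieb [9]; see also [1, 2].

## 2. Background

Besides the spectral theorem, Euclidean Sobolev inequalities and interior elliptic regularity, the proof of Theorem 1 uses three standard facts.

**Conformal covariance** [7]. The manifold $M$ is isometric to
$$\Omega=\{z=(x,y)\in\mathbb R^{n-1}\times\mathbb R^{m+1}:y\ne0\}$$
with the metric $|y|^{-2}dz^2$. For $w\in C_c^\infty(\Omega)$ and $u=|y|^\gamma w$,
$$\langle Pu,u\rangle=D(w),\qquad \|u\|_{L^q(M)}=\|w\|_{L^q(\mathbb R^N)},\qquad \|u\|_{L^2(M)}^2=W(w):=\int\frac{w^2}{|y|^{2k}}\,dz.\tag{1}$$

**The formula for $P$** [3, Corollary 3.3]. Let $L=-\Delta_{\mathbb H^n}-(n-1)^2/4$, whose spectrum is $[0,\infty)$. If $Y$ is a spherical harmonic of degree $\ell$, then
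$$P(fY)=(\Phi_\ell(L)f)\,Y,\qquad \Phi_\ell(\tau)=\prod_{j=1}^k\Big[\tau+\big(\ell+\tfrac{m-1}{2}+k+1-2j\big)^2\Big].\tag{2}$$

**The Brezis–Lieb lemma** [1]. If $u_j$ is bounded in $L^q$ and $u_j\to u$ almost everywhere, then $\|u_j\|_q^q=\|u\|_q^q+\|u_j-u\|_q^q+o(1)$.

We note two consequences of (2). First, $\Lambda_0=\min_\ell\Phi_\ell(0)$. Since $\Lambda_0>0$, each $\Phi_\ell$ has positive coefficients, and so
$$\Phi_\ell(\tau)-\lambda\ge c_\ell\,\tau\quad(\tau\ge0),\qquad c_\ell:=\Phi_\ell'(0)>0.\tag{3}$$

Second, $1+\Phi_\ell(\tau)$ is comparable to $(1+\tau+\ell^2)^k$, uniformly in $\tau\ge0$ and $\ell$. Hence the form domain of $P$ is $H^k(M)$, in which $C_c^\infty(M)$ is dense. By (1) and density,
$$S_*\|u\|_q^2\le\langle Pu,u\rangle=Q(u)+\lambda\|u\|_2^2\qquad(u\in H^k(M)).\tag{4}$$
If $\lambda<\Lambda_0$, then $(1-\lambda/\Lambda_0)P\le P-\lambda\le P$, so $\mathcal H=H^k(M)$ in that case.

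## 3. Proof of Theorem 1

Fix $p\in(2,q)$ so close to $2$ that
$$s:=(n-1)\Big(\frac12-\frac1p\Big)<\frac12.$$
The first lemma is a subcritical case of the classical first-order Poincaré–Sobolev inequality [13, 14]. We include a proof for completeness.

**Lemma 2.** *For $f\in H^1(\mathbb H^n)$, we have $\|f\|_p^2\le C\langle Lf,f\rangle$.*

*Proof.* Let $h\in C_c^\infty(\mathbb R;\mathbb C)$ satisfy $\int(|h'|^2+e^{2t}|h|^2)\,dt=1$. Then
$$e^t|h(t)|^2\le2\int_t^\infty e^\sigma|h||h'|\,d\sigma\le1,\qquad |h(t)|\le|h(0)|+|t|^{1/2}\le1+|t|^{1/2}.$$
Use the first bound for $t\ge0$ and the second for $t<0$. Since $0<s<1/2$, they give $\|e^{st}h\|_p\le C$. Translating in $t$, we obtain, for all $h\in C_c^\infty(\mathbb R;\mathbb C)$ and with $C$ independent of $\mu>0$,
$$\|(\mu e^t)^sh\|_{L^p(dt)}^2\le C\int\big(|h'|^2+\mu^2e^{2t}|h|^2\big)\,dt.\tag{5}$$

By density we may assume $f\in C_c^\infty(\mathbb H^n)$. Write the hyperbolic metric as $dt^2+e^{-2t}dx^2$, with $x\in\mathbb R^{n-1}$, and put $f=e^{(n-1)t/2}\varphi$. Then $dV=e^{-(n-1)t}dx\,dt$, and
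$$\langle Lf,f\rangle=\iint\big(|\partial_t\varphi|^2+e^{2t}|\nabla_x\varphi|^2\big)\,dx\,dt,\qquad \|f\|_p^p=\iint e^{spt}|\varphi|^p\,dx\,dt.$$
Let $\hat\varphi(\xi,t)$ be the Fourier transform in $x$. The embedding $\dot H^s(\mathbb R^{n-1})\subset L^p(\mathbb R^{n-1})$ and Minkowski's inequality give
$$\|f\|_p^2\le C\Big\|\int(|\xi|e^t)^{2s}|\hat\varphi|^2\,d\xi\Big\|_{L^{p/2}(dt)}\le C\int\big\|(|\xi|e^t)^s\hat\varphi\big\|_{L^p(dt)}^2\,d\xi.$$
Now apply (5) with $\mu=|\xi|$, and then Plancherel's theorem. ∎

For $R>\lambda$, let $E_R=\mathbf 1_{[0,R]}(P)$. This projection commutes with the isometries of $M$.

**Lemma 3.** *For $u\in H^k(M)$, the function $E_Ru$ is continuous, and*
$$\|u-E_Ru\|_2^2\le\frac{Q(u)}{R-\lambda},\qquad \|u-E_Ru\|_q^2\le\frac{R}{R-\lambda}\,\frac{Q(u)}{S_*},\tag{6}$$
$$\|E_Ru\|_p+\|E_Ru\|_\infty\le C_R\,Q(u)^{1/2}.\tag{7}$$

*Proof.* By the spectral theorem, $Q(u)=Q(E_Ru)+Q(u-E_Ru)$. Both terms are nonnegative, and the second is at least $(R-\lambda)\|u-E_Ru\|_2^2$. This gives the first bound in (6). Inserting it into (4), applied to $u-E_Ru$, gives the second.

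Only finitely many $\ell$ satisfy $\Phi_\ell(0)\le R$. So every $v$ in the range of $E_R$ has the form $v=\sum_if_iY_i$, for a fixed finite orthonormal family of spherical harmonics $Y_i$. Lemma 2 and (3) give
$$\|v\|_p^2\le C_R\sum_i\|f_i\|_p^2\le C_R\sum_i\langle Lf_i,f_i\rangle\le C_R\,Q(v).\tag{8}$$

The function $P^Nv$ also lies in the range of $E_R$, and $Q(P^Nv)\le R^{2N}Q(v)$. The operator $P^N$ is elliptic of order $2kN>N/2$. By interior regularity, $v$ is continuous, and for each $z\in M$,
$$|v(z)|\le C\big(\|v\|_{L^2(B_1(z))}+\|P^Nv\|_{L^2(B_1(z))}\big)\le C\big(\|v\|_p+\|P^Nv\|_p\big)\le C_R\,Q(v)^{1/2}.$$
The last step uses (8). The constants do not depend on $z$, because $M$ is homogeneous. Taking $v=E_Ru$ proves (7). ∎

*Proof of Theorem 1.*

**Step 1: a refined inequality.** Lemma 3 and the bound $\|v\|_q\le\|v\|_p^{p/q}\|v\|_\infty^{1-p/q}$ give
$$\boxed{\ \|u\|_q\le\Big(\frac{R}{R-\lambda}\,\frac{Q(u)}{S_*}\Big)^{1/2}+C_R\,Q(u)^{p/(2q)}\,\|E_Ru\|_\infty^{1-p/q}.\ }\tag{9}$$
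By (7), the right side is at most $C_RQ(u)^{1/2}$, so $S>0$. The resulting map $\mathcal H\to L^q$ is injective, because $Q(u,\phi)=\int u\,(P-\lambda)\phi\,dV$ for $u\in\mathcal H$ and $\phi\in C_c^\infty(M)$.

Again by (7), $E_R$ extends to a bounded map from $\mathcal H$ to the bounded continuous functions on $M$. By density, (6) and (9) hold on $\mathcal H$.

**Step 2: a nonzero weak limit.** Let $\|u_j\|_q=1$ and $Q(u_j)\to S<S_*$. Fix $R$ so large that
$$\frac{R}{R-\lambda}\,\frac{S}{S_*}<1.$$
By (9), there are $c>0$ and points $z_j\in M$ with $|E_Ru_j(z_j)|\ge c$ for all large $j$. After composing $u_j$ with isometries, we may assume that every $z_j$ is the same point $o$. Pass to a subsequence with $u_j\rightharpoonup u$ in $\mathcal H$. Since $v\mapsto E_Rv(o)$ is a continuous linear functional on $\mathcal H$, we get $|E_Ru(o)|\ge c$. Hence $u\ne0$.

**Step 3: strong convergence.** Put $r_j=u_j-u$, so that $r_j\rightharpoonup0$. For each $T>\lambda$, the functions $E_Tr_j$ are uniformly bounded and tend to zero pointwise. They therefore tend to zero in $L^2_{\rm loc}$. By (6), $\|r_j-E_Tr_j\|_2^2\le C/(T-\lambda)$. Letting $T\to\infty$ shows that $r_j\to0$ in $L^2_{\rm loc}$, and so almost everywhere along a subsequence.

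Let $\alpha=\|u\|_q^q\in(0,1]$. The Brezis–Lieb lemma gives $\|r_j\|_q^q\to1-\alpha$. Weak convergence then gives
$$S=Q(u)+\lim_jQ(r_j)\ge S\big(\alpha^{2/q}+(1-\alpha)^{2/q}\big).$$
Since $S>0$, $\alpha>0$ and $2/q<1$, this forces $\alpha=1$. Then $Q(u)\ge S$, and therefore $Q(u)=S$ and $Q(r_j)\to0$.

Differentiating the quotient at a minimizer gives the Euler–Lagrange equation. Multiplying the minimizer by $S^{1/(q-2)}$ normalizes its coefficient. ∎

**Remark.** The isometries in Step 2 can be taken to be maps $(x,y)\mapsto(\sigma(x-b),\sigma y)$ composed with rotations of $y$, since these act transitively on $M$. The rotations converge along a subsequence and act strongly continuously on $\mathcal H$, so they may be dropped. Minimizing sequences are thus compact modulo the axis-preserving group of [8].

## 4. The strict inequality

Fix $z_0=(0,y_0)$ with $|y_0|=1$. Put $\varrho=|z-z_0|$ and $X=1-\varrho^2$, and let $B=\{\varrho<1\}\subset\Omega$. For $N<4k$, define $\Lambda_{\rm loc}=\mathcal A/\mathcal F$, where
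$$\mathcal A=\frac{2^{2k+1}\pi^{N/2}(k!)^2}{(N-2k)\,\Gamma(N/2)},\qquad \mathcal F=\int_BX^{2k}\,{}_2F_1\big(\tfrac N2,1;k+1;X\big)^2\,\frac{dz}{|y|^{2k}}.$$
We check below that this is the constant of [8].

**Theorem 4.** *We have $S<S_*$, and hence $S$ is attained, in each of the following cases:*

- *(a) $m\ge2k$;*
- *(b) $N\ge4k$;*
- *(c) $N<4k$ and $\lambda>\Lambda_{\rm loc}$.*

Cases (b) and (c) contain [8, Proposition 1.2]. Case (a) removes the restriction $\lambda>\Lambda_{\rm loc}$ imposed there when $m\ge2k$ and $N<4k$. We do not claim that the interval $(\Lambda_{\rm loc},\Lambda_0]$ in (c) is always nonempty, in particular when $N=2k+1$.

Put $U_\varepsilon=(\varepsilon+\varrho^2)^{-\gamma}$ for $\varepsilon\ge0$. We use two classical facts. For $\varepsilon>0$, the function $U_\varepsilon$ attains $S_*$ [9]. For $\varepsilon=0$, by [10, Theorem 5.9],
$$(-\Delta)^kU_0=\kappa\,\delta_{z_0},\qquad \kappa=4^k\pi^{N/2}\,\Gamma(k)/\Gamma(\gamma).$$

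The next lemma replaces the usual expansion of the $L^q$ norm. It rests on the known fact that the Sobolev deficit is at most the squared distance to an optimizer [4].

**Lemma 5.** *Let $U$ attain $S_*$, and let $w$ lie in the $\dot H^k$-closure of $C_c^\infty(\Omega)$. If $D(w-U)<\lambda W(w)$, then $S<S_*$.*

*Proof.* By Fatou's lemma we may assume $w\in C_c^\infty(\Omega)$. The Euler–Lagrange equation for $U$ and Hölder's inequality give $D(U,w)\le S_*\|U\|_q\|w\|_q$. Hence
$$D(w)-\lambda W(w)<2D(U,w)-D(U)\le S_*\big(2\|U\|_q\|w\|_q-\|U\|_q^2\big)\le S_*\|w\|_q^2.$$
Now use (1). ∎

*Proof of Theorem 4.* (a) Let $\eta\in C_c^\infty(\mathbb R^{m+1})$ equal $1$ near $0$. For $\phi\in C_c^\infty(\mathbb R^N)$,
$$D\big(\eta(y/\delta)\phi\big)=O(\delta^{m+1-2k})\to0\qquad(\delta\to0).$$
So $C_c^\infty(\Omega)$ is dense in $\dot H^k(\mathbb R^N)$, and Lemma 5 applies with $w=U=U_1$.

(b), (c) We use the test functions of Lu and Yang [12], as does [8]. Let $T_\varepsilon$ be the Taylor polynomial of degree $k-1$ of $\tau\mapsto(\varepsilon+\tau)^{-\gamma}$ at $\tau=1$. Set
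$$V_\varepsilon=\begin{cases}T_\varepsilon(\varrho^2)&\text{in }B,\\ U_\varepsilon&\text{outside }B,\end{cases}\qquad w_\varepsilon=U_\varepsilon-V_\varepsilon.$$
For $\varepsilon>0$ we have $w_\varepsilon\in H_0^k(B)$, and $(-\Delta)^kV_\varepsilon=0$ in $B$. Thus $D(V_\varepsilon,w_\varepsilon)=0$, and
$$D(w_\varepsilon-U_\varepsilon)=D(V_\varepsilon,U_\varepsilon)=\int V_\varepsilon\,(-\Delta)^kU_\varepsilon\,dz\longrightarrow\kappa\,T_0(0)\qquad(\varepsilon\to0).$$
To justify the limit, note that $V_\varepsilon$ converges uniformly to the bounded continuous function $V_0$. The functions $(-\Delta)^kU_\varepsilon$ are the mass-preserving dilates about $z_0$ of the integrable function $(-\Delta)^kU_1=\mathrm{const}\cdot U_1^{q-1}$. They converge to $\kappa\delta_{z_0}$ as distributions, so their mass is $\kappa$.

Fatou's lemma gives $\liminf_{\varepsilon\to0}W(w_\varepsilon)\ge W(w_0)$. By Lemma 5, we therefore have $S<S_*$ whenever
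$$\kappa\,T_0(0)<\lambda\,W(w_0).\tag{10}$$

If $N\ge4k$, then $W(w_0)=\infty$, since $w_0\sim\varrho^{2k-N}$ at $z_0$. This proves (b).

For (c), expand $U_0=(1-X)^{-\gamma}=\sum_{j\ge0}(\gamma)_jX^j/j!$ in $B\setminus\{z_0\}$, where $(\gamma)_j$ is the rising factorial. With $\beta=(\gamma)_k/k!=\Gamma(N/2)/(\Gamma(\gamma)\,k!)$, we get
$$T_0(0)=\sum_{j<k}\frac{(\gamma)_j}{j!}=\frac{k\beta}{\gamma},\qquad w_0=\sum_{j\ge k}\frac{(\gamma)_j}{j!}X^j=\beta X^k\,{}_2F_1\big(\tfrac N2,1;k+1;X\big).$$
Hence $W(w_0)=\beta^2\mathcal F$ and $\kappa T_0(0)=\beta^2\mathcal A$. So (10) says exactly that $\lambda>\Lambda_{\rm loc}$. ∎

**Agreement with the constants of [8].** Use polar coordinates in $x$ and in $y-y_0$. Euler's integral gives
$$\int_{\mathbb S^m}|y_0+t\omega|^{-2k}\,d\omega=|\mathbb S^m|\,(1+t)^{-2k}\,{}_2F_1\Big(k,\frac m2;m;\frac{4t}{(1+t)^2}\Big),$$
and the duplication formula gives
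$$|\mathbb S^{n-2}|\,|\mathbb S^m|=\frac{2^{m+1}\pi^{(N-1)/2}\,\Gamma(m/2)}{\Gamma((n-1)/2)\,\Gamma(m)}.$$
These turn $\mathcal F$ into the double integral $\mathcal F_{n,m,k}$ of [8]. Finally, $|y|\le2$ and ${}_2F_1\ge1$ on $B$, so
$$\mathcal F\ge4^{-k}\int_BX^{2k}\,dz=\frac{4^{-k}\pi^{N/2}(2k)!}{\Gamma(N/2+2k+1)}.$$
This is the bound $\Lambda_{\rm loc}\le\Theta_{N,k}$ used in [8, Theorem 1.3].
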